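\documentclass[preprint,sort]{elsarticle}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}

\begin{document}

\begin{frontmatter}

\title{On end faithful spanning tree packings: \\ a short proof with the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehner proved that $2k$-edge connected locally finite graphs with countably many ends contain $k-1$ edge disjoint end faithful spanning trees. We give a short proof which uses only the finite tree packing theorem and K\H{o}nig's lemma, and which yields $k$ trees. As a consequence, Georgakopoulos' conjecture on Hamiltonian circles in line graphs holds for graphs with countably many ends.
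\end{abstract}

\begin{keyword}
infinite graph \sep tree packing \sep end faithful spanning tree \sep Hamiltonian circle
\MSC[2020] 05C63 \sep 05C05 \sep 05C70
\end{keyword}

\end{frontmatter}

\section{Introduction}

In a finite graph, high edge connectivity forces many edge disjoint spanning trees.

\begin{theo}[Tutte \cite{Tutte}, Nash-Williams \cite{NW}]
\label{classical}
A finite graph of edge connectivity at least $2k$ contains $k$ edge disjoint spanning trees.
\end{theo}

Aharoni and Thomassen \cite{AT} showed that no bound on the edge connectivity has this effect in all locally finite graphs. One remedy is to let the trees pass through ends: Theorem~\ref{classical} extends to locally finite graphs if one asks for topological spanning trees in the sense of Diestel and K\"uhn \cite{DKtrees}, see \cite{Diestel,Stein}. Another is to restrict the number of ends. In this direction Lehner obtained the following result.

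\begin{theo}[Lehner {\cite[Theorems 1.4 and 1.5]{Lehner}}]
\label{lehner}
If a locally finite graph is $2k$-edge connected and has at most countably many ends, then it contains
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k-1$ edge disjoint end faithful spanning trees, and
\item $k$ edge disjoint topological spanning trees, any two of which together form a connected end faithful spanning subgraph.
\end{enumerate}
\end{theo}

He left open whether $k-1$ can be replaced by $k$ in (i). The purpose of this paper is to give a short proof of Theorem~\ref{lehner}, which also shows that it can.

\begin{theo}
\label{main}
Let $G$ be locally finite and $2k$-edge connected, with at most countably many ends. Then $G$ has $k$ edge disjoint spanning trees such that each of them, and indeed every subgraph of $G$ containing one of them, is end faithful.
\end{theo}

This contains (i). It also contains (ii), because the closure of an end faithful spanning tree of a locally finite graph is a topological spanning tree \cite{DKtrees}. For $k\ge 2$ the connectivity $2k$ cannot be lowered even in finite graphs, since large $(2k-1)$-regular graphs have too few edges.

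Two ideas of our proof come from \cite{Lehner}: the trees are limits of compatible packings of contractions of $G$, and they are made connected by rerouting paths around contracted vertices. Lehner carries this out in three steps. He proves Theorem~\ref{bypass} below by a long case analysis based on Mader's splitting theorem. He then treats one ended graphs. Finally he decomposes a general graph into finite and one ended parts by uncrossing minimum cuts, and passes to the limit using topological spanning trees.

We need no splitting off, no uncrossing, no separate one ended case and no topology. All our contractions are finite, and they are found by minimising a single integer, the slack of a partition. Apart from K\H{o}nig's lemma, the only result quoted in the proof of Theorem~\ref{main} is the partition form of Theorem~\ref{classical}. Although we do not use Lehner's finite theorem, we include a short proof of it as well.

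\begin{theo}[Lehner {\cite[Theorem 1.6]{Lehner}}]
\label{bypass}
Suppose that the edges at a vertex $u$ of a finite $2k$-edge connected graph $G$ form a minimum $u$-$v$-cut, and that $a$ and $b$ are joined by a path in $G-\{u,v\}$. Then $G-u$ has $k$ edge disjoint spanning trees such that the union of at most two of them contains an $a$-$b$-path avoiding $v$.
\end{theo}

Some of our tools have familiar relatives. Exchanging edges between trees is the standard technique of the subject, see for instance \cite{Kaiser}. Partitions of a locally finite graph into finitely many well connected sets with finite boundaries were used for orientation problems by Thomassen \cite{Thomassen} and by Assem, Koloschin and Pitz \cite{AKP}. The chain argument in Lemma~\ref{strict} is a variant of the fact that an edge lies in only finitely many minimal cuts of a given finite size, compare \cite{TW}.

Lehner's motivation was Georgakopoulos' conjecture that line graphs of $4$-edge connected locally finite graphs have Hamiltonian circles \cite[Conjecture 1.3]{Lehner}. Extending work of Brewster and Funk \cite{BF}, he proved it for $6$-edge connected graphs with countably many ends. With the additional tree his deduction gives the conjectured bound.

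\begin{theo}
\label{linegraph}
If $G$ is locally finite and $4$-edge connected, with at most countably many ends, then its line graph $L(G)$ has a Hamiltonian circle.
\end{theo}

\section{Basic Definitions and Facts}

Graphs may have parallel edges. Contraction deletes loops, and all other edges keep their identity. For undefined terms see \cite{Diestel}.

Fix $k\geq 1$. A \emph{packing} of a graph is a sequence $(T_1,\dots,T_k)$ of edge disjoint spanning trees. If $Y$ is a set of vertices of $H$, then a packing of $H[Y]$ and a packing of $H/Y$ \emph{combine}, tree by tree, to a packing of $H$.

Let $G=(V,E)$ be locally finite, possibly finite. For $X\subseteq V$ let $d(X)$ be the number of edges between $X$ and $V\setminus X$. A \emph{piece} is a non-empty set $X$ for which $d(X)$ is finite. By a \emph{partition} of a piece $X$ we always mean a partition $\cP$ into finitely many pieces, its \emph{classes}. It is \emph{trivial} if $\cP=\{X\}$. Contracting every class in $G[X]$ to a vertex gives a finite graph $G/\cP$.

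\begin{defi}
The \emph{slack} of a partition $\cP$ is
\[
s(\cP)=|E(G/\cP)|-k(|\cP|-1).
\]
A piece is \emph{solid} if none of its partitions has negative slack. A \emph{solid partition} is a partition all of whose classes are solid.
\end{defi}

Singletons are solid. A solid set induces a connected subgraph, because two classes with no edge between them would form a partition of slack $-k$. In this language the tree packing theorem reads as follows.

\begin{theo}[Tutte \cite{Tutte}, Nash-Williams \cite{NW}]
\label{tnw}
A finite graph has a packing if and only if its vertex set is solid.
\end{theo}

If $\cP$ is a partition of $X$, then the partitions of $V(G/\cP)$ correspond to the partitions of $X$ that are coarser than $\cP$, and have the same slack. Hence $G/\cP$ has a packing whenever $X$ is solid.

We need two properties of the slack. First, if $\cP'$ arises from $\cP$ by replacing one class by the classes of a partition $\cQ$ of that class, then
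\begin{equation}
\label{add}
s(\cP')=s(\cP)+s(\cQ).
\end{equation}
Second, if $G$ is $2k$-edge connected and $Y$ is any class of a partition $\cP$ of $X$, then
\begin{equation}
\label{count}
2s(\cP)=\sum_{Z\in\cP}d(Z)-d(X)-2k(|\cP|-1)\;\geq\; d(Y)-d(X),
\end{equation}
since $d(Z)\geq 2k$ for each class $Z\neq Y$. This is the usual count by which Theorem~\ref{classical} follows from Theorem~\ref{tnw}, and it is our only use of edge connectivity. As $d(V)=0$, it shows in particular that $V$ is solid.

Two rays are \emph{equivalent} if for every finite set $S$ of vertices they have tails in the same component of $G-S$. The equivalence classes are the \emph{ends} of $G$. A subgraph $H$ is \emph{end faithful} if for each end $\omega$ of $G$ it contains a ray from $\omega$, and all such rays in $H$ are equivalent in $H$.

An end $\omega$ \emph{lives in} a piece $X$ if one, and hence each, of its rays has a tail in $X$. In this case it lives in exactly one class of any partition of $X$. We call this class, which is infinite, the \emph{class of $\omega$}.

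\begin{lem}
\label{ray}
Let $H$ be locally finite and let $X_0\supseteq X_1\supseteq\cdots$ be non-empty sets of vertices with empty intersection. If every $H[X_n]$ is connected, then some ray of $H$ has a tail in every $X_n$.
\end{lem}

\begin{proof}
Pick $x_n\in X_n$ and join $x_n$ to $x_{n+1}$ by a path in $H[X_n]$. The union of these paths is connected and infinite, so it contains a ray by K\H{o}nig's lemma. For each $n$, only finitely many of its vertices lie outside $X_n$.
\end{proof}

\section{Spanning Tree Packings in Finite Graphs}
\label{finite}

Say that a packing $(T_1,\dots,T_k)$ \emph{links $a$ to $b$ around $v$} if the $a$-$b$-path in $T_1$ avoids $v$. Our aim in this section is Lemma~\ref{link}, a sufficient condition for such a packing to exist. We begin with an exchange argument.

\begin{lem}
\label{minimal}
Let $a\neq v$ be vertices of a finite graph $H$. Suppose that $H$ has a packing, but no proper induced subgraph containing $a$ and $v$ has one. Then for every vertex $x\neq v$ some packing of $H$ links $a$ to $x$ around $v$.
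\end{lem}

\begin{proof}
Choose a packing for which the vertex set $A$ of the component of $T_1-v$ containing $x$ is as large as possible. We claim that every $T_i-A$ is connected. Then $H-A$ has a packing and contains $v$, so $a\in A$, as required.

The claim is clear for $i=1$. Suppose that it fails for some $i>1$. Then the path in $T_i$ from some vertex outside $A$ to $v$ enters $A$, say by an edge $e=pq$ with $p\notin A$ and $q\in A$. Thus $p$ and $v$ lie in different components of $T_i-e$, and some edge $f$ of the $p$-$v$-path in $T_1$ joins these two components. That path avoids $A$, and it is part of the $p$-$q$-path in $T_1$. So $T_1-f+e$ and $T_i-e+f$ are again spanning trees. After this exchange the component of $x$ contains $A\cup\{p\}$, a contradiction.
\end{proof}

\begin{lem}
\label{link}
Let $H$ be a finite graph and let $a$ and $b$ be joined by a path $Q$ in $H-v$. Suppose that every partition of $V(H)$ has non-negative slack, and that the slack is positive for every non-trivial partition with $a$ and $v$ in the same class. Then some packing of $H$ links $a$ to $b$ around $v$.
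\end{lem}

\begin{proof}
We use induction on $|V(H)|$. By Theorem~\ref{tnw}, $H$ has a packing. Let $Y$ be a minimal set containing $a$ and $v$ such that $H[Y]$ has a packing, and let $x$ be the last vertex of $Q$ in $Y$. By Lemma~\ref{minimal}, some packing of $H[Y]$ links $a$ to $x$ around $v$. If $x=b$, combine it with any packing of $H/Y$.

Otherwise let $e=xy$ be the next edge of $Q$. Put $H'=H/Y-e$ and call the contracted vertex $v'$. The rest of $Q$ joins $y$ to $b$ in $H'-v'$. A non-trivial partition of $V(H')$ corresponds to a partition of $V(H)$ with $a$ and $v$ in the same class, which has positive slack in $H$. Deleting $e$ lowers the slack by at most one, and does not lower it if $y$ and $v'$ are in the same class. So by induction some packing of $H'$ links $y$ to $b$ around $v'$.

The two packings combine to a packing $(T_1,\dots,T_k)$ of $H-e$ in which $T_1+e$ contains an $a$-$b$-path avoiding $v$. Replace $T_1$ by a spanning tree of $T_1+e$ containing this path.
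\end{proof}

The next proof is independent of these two lemmas and will not be used later.

\begin{proof}[Proof of Theorem~\ref{bypass}]
Let $X=V(G)\setminus\{u\}$. Every $Y\subseteq X$ containing $v$ satisfies $d(Y)\geq d(X)$. So $X$ is solid by \eqref{count}, and $G-u$ has a packing. If $k=1$, extend an $a$-$b$-path avoiding $v$ to a spanning tree of $G-u$.

For $k\geq2$ we use induction on the distance from $a$ to $b$ in $G-\{u,v\}$, the case $a=b$ being trivial. Let $e=xb$ be the last edge of a shortest path, and take a packing for which $(T_1\cup T_2)-v$ contains an $a$-$x$-path $P$. We may assume that $e\notin T_1\cup T_2$. Let $Q_j$ be the $x$-$b$-path in $T_j$, and let $z$ be the first vertex of $P$ on $Q_1\cup Q_2$. By symmetry assume that $z\in Q_1$. At least one of the two segments into which $z$ divides $Q_1$ avoids $v$. Hence $(aPz\cup Q_1)+e$ contains an $a$-$b$-path avoiding $v$, and this path has no edge in $Q_2$.

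Now replace an edge $f$ of $Q_2$ by $e$ in $T_2$. If $e$ belonged to a tree $T_i$, choose $f$ so that it joins the two components of $T_i-e$, and replace $T_i$ by $T_i-e+f$.
\end{proof}

\section{Results for Locally Finite Graphs}
\label{infinite}

Throughout this section $G=(V,E)$ is locally finite and $2k$-edge connected. We first outline the proof of Theorem~\ref{main}.

We construct finer and finer solid partitions $\cP$ of $V$, together with compatible packings of the finite graphs $G/\cP$. Two vertices can fail to be connected in the limit of one of the trees only if the path between them runs through the class of one fixed end at every step. Lemma~\ref{link} allows us to move a given path off a given end once and for all. If there are only countably many ends, we can do this for all paths and all ends in turn.

The first lemma supplies the partitions.

\begin{lem}
\label{partition}
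Every piece $X$ has a solid partition. Any finitely many disjoint solid subsets of $X$ can be prescribed as classes.
\end{lem}

\begin{proof}
By \eqref{count}, the slack of a partition of $X$ is an integer not smaller than $-d(X)/2$. Take a partition of minimum slack. By \eqref{add}, all its classes are solid. For the second statement, apply the first to what is left of $X$, if anything, after removing the prescribed sets.
\end{proof}

The second lemma supplies the positive slack needed for Lemma~\ref{link}.

\begin{lem}
\label{strict}
Let $X$ be solid, let $a\in X$ and let $\omega$ be an end living in $X$. Then there is a solid set $X'\subseteq X$, containing $a$ and with $\omega$ living in it, such that every non-trivial partition of $X'$ in which $a$ belongs to the class of $\omega$ has positive slack.
\end{lem}

\begin{proof}
Suppose not. Starting from $X_0=X$, we obtain sets $X_0\supsetneq X_1\supsetneq\cdots$, where $X_{n+1}$ contains $a$ and is the class of $\omega$ in a partition of $X_n$ of slack $0$. Indeed, such a class is again solid by \eqref{add}, so the process continues. By \eqref{count} we have $d(X_{n+1})\leq d(X_n)$.

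Let $Z=\bigcap_n X_n$, so $a\in Z$. Each edge leaving $Z$ leaves $X_n$ for all large $n$. There are therefore at most $d(X)$ such edges, and for some $n$ they all leave $X_n$. Then no edge joins the non-empty sets $Z$ and $X_n\setminus Z$, although $G[X_n]$ is connected.
\end{proof}

\begin{defi}
An \emph{approximation} consists of a solid partition $\cP$ of $V$ and a packing of $G/\cP$. To \emph{expand} a class $X$ is to replace it by the classes of a solid partition $\cQ$ of $X$, and to combine the given packing with a packing of $G/\cQ$. The result of finitely many expansions is a \emph{refinement} of the approximation.

For $a,b\in V$ and $1\leq i\leq k$, the \emph{$(i,a,b)$-route} of an approximation is the path in its $i$-th tree from the class of $a$ to the class of $b$.
\end{defi}

Since $X$ is solid, $G/\cQ$ has a packing for every choice of $\cQ$. So by Lemma~\ref{partition}, any solid subset of a class can be made a class by one expansion.

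If a route visits a class $X$, then it \emph{enters} $X$ at a vertex of $X$ and \emph{leaves} it at a vertex of $X$. These are the endpoints in $X$ of the adjacent edges of the route, except that the first class is entered at $a$ and the last is left at $b$. Expanding $X$ replaces $X$ on the route by the path between the classes of these two vertices in the $i$-th tree of $G/\cQ$, and changes nothing else. In particular,
\begin{equation}
\label{nested}
\parbox{0.8\textwidth}{every class on a route of a refinement is contained in a class on the corresponding route of the original approximation.}
\end{equation}
Thus once a route avoids the class of an end, it does so in all refinements.

\begin{lem}
\label{step}
Let $a,b\in V$, let $1\leq i\leq k$ and let $\omega$ be an end. Every approximation has a refinement whose $(i,a,b)$-route avoids the class of $\omega$.
\end{lem}

\begin{proof}
Suppose that the route visits the class $X$ of $\omega$, entering it at $a'$. Apply Lemma~\ref{strict} to $X$, $a'$ and $\omega$, and expand $X$ so that the resulting set $X'$ becomes a class. The new route enters $X'$ at $a'$ and leaves it at some vertex $b'$.

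Choose an $a'$-$b'$-path $Q$ in the connected graph $G[X']$. By Lemma~\ref{partition} there is a solid partition $\cQ$ of $X'$ in which every vertex of $Q$ forms a class by itself. The class $v$ of $\omega$ in $\cQ$ is infinite, so $Q$ is a path in $(G/\cQ)-v$. By the choice of $X'$, Lemma~\ref{link} applies to $G/\cQ$ and gives a packing that links $a'$ to $b'$ around $v$. Swap its first and $i$-th trees, and use it to expand $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are countably many vertices and countably many quadruples $(i,a,b,\omega)$. Let $\cA_0$ be the approximation with the single class $V$. Treating one vertex or one quadruple at a time, by Lemma~\ref{partition} or Lemma~\ref{step} respectively, we obtain approximations $\cA_0,\cA_1,\dots$, each refining the previous one, such that
\begin{enumerate}[label=(\alph*)]
\item every vertex eventually forms a class by itself, and
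\item for all $i,a,b,\omega$, the $(i,a,b)$-route eventually avoids the class of $\omega$.
\end{enumerate}
The edge sets of the $i$-th trees increase with $n$. Let $T_i$ be the spanning subgraph of $G$ whose edge set is their union. The $T_i$ are edge disjoint. They are acyclic, since by (a) a cycle in $T_i$ would appear in the $i$-th tree of some $\cA_n$. We claim that
\begin{equation}
\label{connected}
T_i[X]\text{ is connected for every class $X$ of every }\cA_m.
\end{equation}

Let $a,b\in X$. Suppose that for every $n$ the $(i,a,b)$-route of $\cA_n$ visits a class with more than one vertex. By \eqref{nested} and K\H{o}nig's lemma we can choose such classes $X_n$, one for each $n$, with $X_0\supseteq X_1\supseteq\cdots$. Their intersection is empty by (a), so by Lemma~\ref{ray} some end of $G$ lives in all of them. This contradicts (b).

Hence for all large $n$ the route visits only singletons, and so it is an $a$-$b$-path in $T_i$. The route of $\cA_m$ consists of $X$ alone, so by \eqref{nested} this path lies in $X$. This proves \eqref{connected}. Taking $X=V$ shows that $T_i$ is a spanning tree.

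Finally let $T_i\subseteq H\subseteq G$, let $\omega$ be an end of $G$, and let $X_n$ now be the class of $\omega$ in $\cA_n$. Each $H[X_n]$ is connected by \eqref{connected}, and by (a) every finite set of vertices is disjoint from some $X_n$. So any two rays that have a tail in every $X_n$ are equivalent in $G$, and also in $H$ if they both lie in $H$. All rays from $\omega$ have this property, and by Lemma~\ref{ray} so does some ray of $H$. Therefore $H$ is end faithful.
\end{proof}

\begin{rem}
The trees $T_i$ have finite fundamental cuts. Indeed, if $f$ is an edge of the $i$-th tree of $\cA_n$, then by \eqref{connected} both components of $T_i-f$ are unions of classes of $\cA_n$.
\end{rem}

\section{An Application: Hamiltonian Circles in Line Graphs}

We deduce Theorem~\ref{linegraph} by the argument of \cite[Section 6]{Lehner}. Write $\overline G$ for the Freudenthal compactification of a connected locally finite graph $G$. A \emph{Hamiltonian circle} is a homeomorphic image of $S^1$ in $\overline G$ that contains all vertices. A \emph{topological Euler tour} is a continuous map $S^1\to\overline G$ that passes through each inner point of each edge exactly once. Three known results about connected locally finite graphs are needed.

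\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item A graph whose finite cuts are all even has a topological Euler tour (Diestel and K\"uhn \cite{DKcycles}).
\item A graph with a topological Euler tour has one that visits no end twice (Georgakopoulos \cite{Geo}).
\item If a connected subgraph of $G$ contains an endpoint of every edge of $G$ and has a topological Euler tour which, viewed in $\overline G$, visits no end twice, then $L(G)$ has a Hamiltonian circle (Brewster and Funk \cite{BF}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{linegraph}]
Let $T_1$ and $T_2$ be the trees constructed in Section~\ref{infinite} for $k=2$. Consider the fundamental cycles with respect to $T_2$ of the edges of $T_1$. As $T_2$ has finite fundamental cuts, every edge lies on only finitely many of these cycles. Let $H$ be their sum modulo $2$. Then $H$ meets every finite cut of $G$ in an even number of edges. It also contains $T_1$, so it is spanning, connected and end faithful.

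If a cut of $G$ meets $H$ in finitely many edges, then it is covered by the fundamental cuts of its finitely many edges in $T_1$, and hence it is finite. So all finite cuts of $H$ are even. By (E1) and (E2), $H$ has a topological Euler tour that visits no end of $H$ twice. Since $H$ is end faithful, this tour visits no end of $G$ twice, and (E3) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.~Aharoni, C.~Thomassen, Infinite, highly connected digraphs with no two arc-disjoint spanning trees, J. Graph Theory 13 (1989) 71--74.

\bibitem{AKP} A.~Assem, M.~Koloschin, M.~Pitz, The Nash-Williams orientation theorem for graphs with countably many ends, European J. Combin. 124 (2025) 104043.

\bibitem{BF} R.C.~Brewster, D.~Funk, On the hamiltonicity of line graphs of locally finite, 6-edge-connected graphs, J. Graph Theory 71 (2012) 182--191.

\bibitem{Diestel} R.~Diestel, Graph Theory, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

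\bibitem{DKcycles} R.~Diestel, D.~K\"uhn, On infinite cycles I, Combinatorica 24 (2004) 69--89.

\bibitem{DKtrees} R.~Diestel, D.~K\"uhn, Topological paths, cycles and spanning trees in infinite graphs, European J. Combin. 25 (2004) 835--862.

\bibitem{Geo} A.~Georgakopoulos, Infinite Hamilton cycles in squares of locally finite graphs, Adv. Math. 220 (2009) 670--705.

\bibitem{Kaiser} T.~Kaiser, A short proof of the tree-packing theorem, Discrete Math. 312 (2012) 1689--1691.

\bibitem{Lehner} F.~Lehner, On spanning tree packings of highly edge connected graphs, J. Combin. Theory Ser. B 105 (2014) 93--126; arXiv:1109.6787.

\bibitem{NW} C.St.J.A.~Nash-Williams, Edge-disjoint spanning trees of finite graphs, J. London Math. Soc. 36 (1961) 445--450.

\bibitem{Stein} M.~Stein, Arboricity and tree-packing in locally finite graphs, J. Combin. Theory Ser. B 96 (2006) 302--312.

\bibitem{Thomassen} C.~Thomassen, Orientations of infinite graphs with prescribed edge-connectivity, Combinatorica 36 (2016) 601--621.

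\bibitem{TW} C.~Thomassen, W.~Woess, Vertex-transitive graphs and accessibility, J. Combin. Theory Ser. B 58 (1993) 248--268.

\bibitem{Tutte} W.T.~Tutte, On the problem of decomposing a graph into $n$ connected factors, J. London Math. Soc. 36 (1961) 221--230.

\end{thebibliography}

\end{document}
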